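\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=3pt,itemsep=2pt}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\de}{\mathsf{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rand}{\mathsf{Rand}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
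\renewcommand{\geq}{\geqslant}

\title{A short proof of the measurable Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn proved that a bounded Borel constraint satisfaction problem with $\pr(\de+1)^8\leq 2^{-15}$ has measurable and Baire-measurable solutions, and deduced that fast randomized distributed algorithms give such colorings of Borel graphs. His proof takes a distributed algorithm of Ghaffari, Harris, and Kuhn as a black box. We give a short proof of both theorems that uses no result from distributed computing and needs only $\pr(\de+1)^5\leq 2^{-8}$. Apart from standard facts about Borel sets, it relies on the classical Local Lemma and on the existence of finite Borel colorings of bounded degree graphs.
\end{abstract}

\maketitle

\section{Introduction}

Many combinatorial problems ask for a coloring of a set that satisfies a list of constraints, each involving finitely many points. Suppose that a random coloring violates each constraint with probability at most $\pr$, and that each constraint shares points with at most $\de$ others. The \emph{Lov\'asz Local Lemma} (the \emph{LLL}) \cite{EL} says that a solution exists if $e\pr(\de+1)\leq1$. On an infinite set this solution comes from compactness and need not be definable. In descriptive combinatorics the set is a standard Borel space, and one wants a solution that is Borel, measurable, or Baire-measurable. Borel solutions may fail to exist \cite{Hyp}. For the other two notions, Bernshteyn \cite{Ber} proved the following:

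\begin{enumerate}[label=(\Alph*)]
\item\label{A} The LLL has measurable and Baire-measurable solutions when $\pr(\de+1)^8\leq2^{-15}$.
\item\label{B} A local coloring problem with a sufficiently fast randomized distributed algorithm has measurable and Baire-measurable solutions on Borel graphs of bounded degree.
\end{enumerate}

Statement \ref{B} follows quickly from \ref{A}. The proof of \ref{A} repeats two steps infinitely often. The first \emph{boosts} the problem, replacing it by one in which $\pr$ is smaller than any prescribed power of $1/\de$. The second spends this slack to fix most of the colors. Boosting is the hard step. In \cite{Ber} it is derived from the sublogarithmic distributed LLL algorithm of Ghaffari, Harris, and Kuhn \cite{GHK}, which in turn combines graph shattering, a derandomization theorem for distributed algorithms, and network decompositions.

We keep Bernshteyn's scheme, but do the boosting by hand. The result is a complete proof of \ref{A} and \ref{B} in about three pages, with the exponent $8$ lowered to $5$ (Theorems~\ref{theo:main} and \ref{theo:dist}).

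The idea is to compare volume with radius. Beck's freezing process \cite{Beck} keeps most values of a random coloring and leaves a graph of uncolored points whose component sizes have exponential tails. We ask only that the balls of radius $5r$ in this graph have at most $r^{3/2}$ vertices. At a given point this request fails with probability $\exp(-\Omega(r^{3/2}))$, while it depends on just $\exp(O(r))$ other requests. So for large $r$ the requests form a boosted problem. On the other hand, a graph this thin falls into bounded pieces when a few small spheres are removed, and then the finite LLL completes the coloring.

Section~\ref{sec:results} contains the precise statements and a comparison with earlier work. In \S\ref{sec:dist} we reduce both theorems to a single statement, which we prove in \S\ref{sec:proof}.

\section{Main definitions and results}\label{sec:results}

We write $[m]=\{0,\ldots,m-1\}$ and $2^X=[2]^X$. In a graph $G$, the \emph{ball} $N_G(x,R)$ is the set of vertices at distance at most $R$ from $x$. The graph $G^R$ joins distinct vertices at distance at most $R$. We use \cite{Kec} for descriptive set theory.

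\subsection{The Lov\'asz Local Lemma}

\begin{defn}[CSPs]
A \emph{constraint} $B$ on a set $X$ with range $[m]$ consists of a finite set $\dom(B)\subseteq X$ and a set of forbidden maps $\dom(B)\to[m]$. A map $f\colon X\to[m]$ \emph{violates} $B$ if $f|\dom(B)$ is forbidden, and $\P[B]$ is the probability that a uniformly random map does so. A \emph{constraint satisfaction problem}, or \emph{CSP}, is an indexed family $\B$ of constraints, and a \emph{solution} is a map that violates none of them.

We let $\pr(\B)=\sup_{B\in\B}\P[B]$. We let $\de(\B)$ be the supremum, over $B\in\B$, of the number of other members of $\B$ whose domains meet $\dom(B)$; it is always assumed finite. The CSP is \emph{bounded} if the sizes of its domains are bounded. It is \emph{Borel} if $X$ and the index set are standard Borel spaces and each constraint is a Borel function of its index.
\end{defn}

A Borel set of constraints, as in \cite{Ber}, is a Borel family indexed by itself. We quote two theorems. The first is usually stated for finite $X$ and extends to all $X$ by compactness.

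\begin{theo}[{LLL \cite{EL}, \cite[Corollary 5.1.2]{AS}}]\label{theo:LLL}
A CSP $\B$ with $e\,\pr(\B)(\de(\B)+1)\leq1$ has a solution.
\end{theo}

\begin{theo}[{Kechris--Solecki--Todorcevic \cite[Proposition 4.6]{KST}}]\label{theo:KST}
A Borel graph of finite maximum degree has a Borel proper coloring with finitely many colors.
\end{theo}

Let $\MM$ be a countable set of Borel probability measures on a standard Borel space, and let $\TT$ be a countable set of compatible Polish topologies on it. Call a function \emph{$(\MM,\TT)$-measurable} if it agrees with a Borel function on a Borel set that is $\mu$-conull for all $\mu\in\MM$ and $\tau$-comeager for all $\tau\in\TT$. The next theorem contains \cite[Theorems 2.20 and 2.20$'$]{Ber}.

\begin{theo}[Measurable Symmetric LLL]\label{theo:main}
Let $\B$ be a bounded Borel CSP on $X$ such that
\begin{equation}\label{eq:main}
\pr(\B)\,(\de(\B)+1)^5\leq2^{-8}.
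\end{equation}
Then $\B$ has an $(\MM,\TT)$-measurable solution for all countable $\MM$ and $\TT$ on $X$.
\end{theo}

\subsection{Randomized distributed algorithms}

We recall the formalism of \cite[\S2]{Ber}. A \emph{structured graph} $\bm G$ is a graph in which some tuples of vertices, of bounded length, are labeled by natural numbers. It is \emph{Borel} if its adjacency relation and its labeling are Borel. Adding a map $f\colon V(\bm G)\to\N$ to the labeling gives a structured graph $\bm G_f$. A \emph{\LOCAL\ algorithm} $\mathcal A$ assigns a natural number to each isomorphism type of finite rooted structured graphs. We write $\mathcal A(\bm G,T)(x)$ for its value on the structure induced on $N_{\bm G}(x,T)$, rooted at $x$. A \emph{local coloring problem} is a pair $\Pi=(t,\mathcal P)$, where $t\in\N$ and $\mathcal P$ is a $\{0,1\}$-valued \LOCAL\ algorithm. A map $g$ is a \emph{$\Pi$-coloring} of $\bm G$ if $\mathcal P(\bm G_g,t)$ is identically $1$.

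Let $\mathsf G$ be a class of finite structured graphs. Then $\Rand_{\Pi,\mathsf G}(n)$ is the least $T$ for which there are $m$ and $\mathcal A$ with the following property: for each $n$-vertex $\bm H\in\mathsf G$ and uniformly random $f\colon V(\bm H)\to[m]$, the map $\mathcal A(\bm H_f,T)$ is a $\Pi$-coloring with probability at least $1-1/n$. Finally, $\bm G$ is \emph{$(R,n)$-locally in $\mathsf G$} if each of its rooted balls of radius $R$ is isomorphic to a rooted ball of radius $R$ in an $n$-vertex member of $\mathsf G$.

The next theorem contains \cite[Theorem 2.14]{Ber}, which has $n^{1/8}$ in place of $n^{1/5}$.

\begin{theo}[Measurable colorings from randomized algorithms]\label{theo:dist}
Let $\Pi=(t,\mathcal P)$ be a local coloring problem, and suppose that $R=\Rand_{\Pi,\mathsf G}(n)+t$ is finite. Let $\bm G$ be a Borel structured graph that is $(R,n)$-locally in $\mathsf G$ and has $|N_{\bm G}(x,2R)|\leq n^{1/5}/4$ for all $x$. Then $\bm G$ has an $(\MM,\TT)$-measurable $\Pi$-coloring for all countable $\MM$ and $\TT$ on $V(\bm G)$.
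\end{theo}

\subsection{Comparison with prior work}

The alternation of boosting and partial coloring comes from \cite{Ber}, as do the passage to bits, the use of one random bit for a whole color class, and the deduction of Theorem~\ref{theo:dist}. Boosting itself goes back to Chang and Pettie \cite{CP} and Fischer and Ghaffari \cite{FG}.

Lemma~\ref{lemma:freeze} is Beck's freezing process \cite{Beck}, as developed in \cite{MR,FG,Ber}; see also \cite{JPV} for its analysis by martingales. Lemma~\ref{lemma:shatter} uses Alon's tree count \cite{Alon}. Some published shattering arguments assume more independence than is available, a gap identified and repaired in \cite{Robust}. The martingale avoids this issue. Lemma~\ref{lemma:cut} is an elementary relative of low-diameter decompositions \cite{LS}. Applying the LLL once to each class of such a decomposition, as we do in Lemma~\ref{lemma:repair}, is a device from \cite{FG}, used for Borel CSPs by Bernshteyn and Weilacher \cite{BW}. Borel versions of the LLL for graphs of slow growth appear in \cite{CGMPT,BY}.

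Closest to our boosting step is the recent exponent amplification of Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGHMN}. They too pass to an auxiliary problem on the same variables, whose solutions have few well-separated dangerous constraints in each ball, and then repair such a solution. Their argument is short, but it starts from $\pr\de^{1000}<1$, so it does not give \ref{A}. Its repair step also calls a further distributed LLL algorithm.

What we add is the choice of auxiliary problem, which reaches every exponent in one step, and its repair by cutting along spheres. We also avoid the estimates on the width and degree of reductions in \cite[\S5]{Ber}, since a typical point lies in a small uncolored component and its color depends only on that component and its neighbors.

The gain is in the measure case. For Baire category alone, \cite{BW} together with \cite[Theorem 4.8(b)]{Dim} already gives a short proof under the weaker condition $\pr(\de+1)^2\leq e^{-2}$. Here the category case follows from the same lemma as the measure case.

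\section{From the LLL to distributed algorithms}\label{sec:dist}

\begin{defn}[Local maps]
Let $X$ and $Y$ be standard Borel spaces. A map $\rho\colon[m]^X\to\N^Y$ is \emph{local} if there is a Borel assignment of finite sets $S_\rho(y)\subseteq X$ of bounded size to the points $y\in Y$ such that $\rho(f)(y)$ is a Borel function of the pair $(y,f|S_\rho(y))$.
\end{defn}

Compositions of local maps are local. We fix a Borel linear order on each space and settle every choice among finitely many options by taking the first one. The sets and maps below arise from finitely many explicit operations on finite neighborhoods, so they are Borel by the Luzin--Novikov theorem \cite[Theorem 18.10]{Kec}. We use this without further comment.

We shall prove the following statement. Theorem~\ref{theo:main} is the case where $\rho$ is the identity.

\begin{theo}\label{theo:core}
Let $\B$ be a bounded Borel CSP on $X$ with range $[m]$ that satisfies \eqref{eq:main}, and let $\rho\colon[m]^X\to\N^Y$ be local. For all countable $\MM$ and $\TT$ on $Y$, there is a solution $f$ to $\B$ such that $\rho(f)$ is $(\MM,\TT)$-measurable.
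\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:dist} from Theorem~\ref{theo:core}]
Let $m$ and $\mathcal A$ witness the value $T=\Rand_{\Pi,\mathsf G}(n)$. The map $\rho(f)=\mathcal A(\bm G_f,T)$ is local. The number $\mathcal P(\bm G_{\rho(f)},t)(x)$ is determined by the rooted ball of radius $R$ around $x$ in $\bm G_f$. Let $B_x$ be the constraint with domain $N_{\bm G}(x,R)$ that is violated when this number is $0$. The same ball occurs in an $n$-vertex member of $\mathsf G$, where $\mathcal A$ fails with probability at most $1/n$. Hence $\P[B_x]\leq1/n$. The domains of $B_x$ and $B_y$ meet only if $y\in N_{\bm G}(x,2R)$, so the CSP $\B=(B_x)_{x\in V(\bm G)}$ satisfies
\[
\pr(\B)(\de(\B)+1)^5\leq n^{-1}(n^{1/5}/4)^5=2^{-10}.
\]
If $f$ is the solution given by Theorem~\ref{theo:core}, then $\rho(f)$ is the required coloring.
\end{proof}

\section{Proof of the Measurable Symmetric LLL}\label{sec:proof}

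\subsection{Proof outline}

Call a CSP $\B$ \emph{good} if it is bounded and Borel, has range $[2]$, and satisfies $\pr(\B)(\de(\B)+1)^5\leq2^{-7}$. Say that a local map $\rho$ \emph{decides} a point $y$ if $\rho(f)(y)$ is the same for all $f$. Theorem~\ref{theo:core} follows by iterating one lemma.

\begin{lemma}[Main step]\label{lemma:step}
Let $\B$ be a good CSP on $X$ and let $\epsilon>0$. There are good CSPs $\B_w$ on $X$ and local maps $\sigma_w\colon2^X\to2^X$, indexed by a nonempty finite set $W$, such that:
\begin{enumerate}
\item $\sigma_w$ sends solutions to $\B_w$ to solutions to $\B$;
\item each $x\in X$ is decided by $\sigma_w$ for at least $(1-\epsilon)|W|$ indices $w$.
\end{enumerate}
\end{lemma}

In \S\ref{subsec:freeze} we describe the freezing process, and in \S\ref{subsec:repair} we complete its output when the uncolored graph is thin. In \S\ref{subsec:step} we apply the freezing process a second time, to the CSP that asks for thinness, and obtain Lemma~\ref{lemma:step}. The iteration is carried out in \S\ref{subsec:end}.

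For a bounded Borel CSP $\B$ on $X$, let $G_\B$ be the graph joining distinct points that lie in a common domain. It is Borel and has finite maximum degree, and every domain is a clique in it. For a partial map $h$, let $\P[B\mid h]$ be the probability that a uniformly random extension of $h$ violates $B$. A \emph{random} $f\in2^X$ has independent uniform bits as values. Every event that we consider depends on finitely many of them.

\subsection{Freezing}\label{subsec:freeze}

\begin{lemma}[Freezing]\label{lemma:freeze}
Let $\B$ be a bounded Borel CSP on $X$ with range $[2]$, let $G=G_\B$, and let $\theta>0$ satisfy $\theta\geq\pr(\B)$. There are $\ell\in\N$ and sets $F(f)\subseteq X$, for $f\in2^X$, with the following properties. Write $h_f=f|(X\setminus F(f))$, and call $B\in\B$ \emph{dangerous} if $\P[B\mid h_f]>\theta$.
\begin{enumerate}
\item\label{f:local} Whether $x\in F(f)$ is a Borel function of $x$ and $f|N_G(x,\ell)$.
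\item\label{f:bound} $\P[B\mid h_f]\leq2\theta$ for all $B\in\B$.
\item\label{f:cover} Each point of $F(f)$ lies in the domain of a dangerous constraint.
\item\label{f:prob} If $B_1,\ldots,B_t\in\B$ have pairwise disjoint domains and $f$ is random, then they are all dangerous with probability at most $(\pr(\B)/\theta)^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_\ell$ be the classes of a Borel proper coloring of $G$. Start with the empty map $h_0$. At step $i$, extend $h_{i-1}$ to $h_i$ by copying the value $f(x)$ at each $x\in X_i$, unless $x$ lies in the domain of a constraint $B$ with $\P[B\mid h_{i-1}]>\theta$. Set $F(f)=X\setminus\dom(h_\ell)$, so that $h_f=h_\ell$. Each step looks only at the neighbors of $x$, which gives \ref{f:local}.

A step colors at most one point of $\dom(B)$, and fixing one bit at most doubles a probability. Once $\P[B\mid h_i]$ exceeds $\theta$, no further point of $\dom(B)$ is colored, so this probability never changes again. This gives \ref{f:bound} and \ref{f:cover}.

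For \ref{f:prob}, let $M_i=\prod_j\P[B_j\mid h_i]$. The values of $f$ on $X_1\cup\dots\cup X_{i-1}$ determine $h_{i-1}$ and the set of points colored at step $i$. These points receive fresh independent bits, and the domains are disjoint, so $(M_i)$ is a martingale. Thus $\mathbb E[M_\ell]=M_0\leq\pr(\B)^t$. If all $B_j$ are dangerous, then $M_\ell>\theta^t$, and Markov's inequality finishes the proof.
\end{proof}

From here to the end of \S\ref{subsec:step}, fix a good CSP $\B$ on $X$. Let $G=G_\B$ and $D=\de(\B)+1$, and let $k\geq1$ bound the sizes of the domains. Each point lies in at most $D$ domains, so $|N_G(x,R)|\leq(kD)^R$. Apply Lemma~\ref{lemma:freeze} with
\[
\theta=\frac1{16D^2}
\]
to get $\ell$, $F(f)$, and $h_f$. Let $H(f)$ be the subgraph of $G$ induced on $F(f)$. Let $K_x(f)$ be the vertex set of the component of $x$ in $H(f)$, or the empty set if $x\notin F(f)$.

\begin{lemma}[Shattering]\label{lemma:shatter}
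For $x\in X$, $s\geq0$, and random $f$, we have $\P[\,|K_x(f)|>s\,]\leq2^{-s/(kD)}$.
\end{lemma}

\begin{proof}
Say that $B'''$ is \emph{close} to $B$ if there is a sequence of constraints $B,B',B'',B'''$ in which consecutive domains meet. At most $D^3$ constraints are close to a given one. Let $t=\lfloor s/(kD)\rfloor+1$ and suppose that $|K_x(f)|>s$. We find dangerous constraints $B_1,\ldots,B_t$ with pairwise disjoint domains such that $x\in\dom(B_1)$ and each later one is close to an earlier one.

Lemma~\ref{lemma:freeze}\ref{f:cover} provides $B_1$. Given $B_1,\ldots,B_j$ with $j<t$, let $A$ be the union of all domains that meet $\dom(B_1)\cup\dots\cup\dom(B_j)$. Then $x\in A$ and $|A|\leq jkD\leq s$. So there are adjacent $u,v\in K_x(f)$ with $u\in A$ and $v\notin A$. Let $B_{j+1}$ be a dangerous constraint whose domain contains $v$. As $v\notin A$, this domain is disjoint from the earlier ones. As $u\in A$ and some domain contains both $u$ and $v$, the constraint $B_{j+1}$ is close to an earlier one.

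The constraints $B_1,\ldots,B_t$ thus label a rooted plane tree with $t$ vertices in which each child is close to its parent. There are at most $4^t$ shapes for the tree, at most $D$ labels for its root, and at most $D^3$ labels for a child of a labeled vertex. By Lemma~\ref{lemma:freeze}\ref{f:prob} and the union bound,
\[
\P[\,|K_x(f)|>s\,]\leq(4D^3)^t\,(\pr(\B)/\theta)^t=(64\,\pr(\B)D^5)^t\leq2^{-t}\leq2^{-s/(kD)}.\qedhere
\]
\end{proof}

\subsection{Completing a coloring on a thin graph}\label{subsec:repair}

Let $r$ be a positive integer. Call a graph \emph{$r$-thin} if each of its balls of radius $5r$ has at most $r^{3/2}$ vertices.

\begin{lemma}[Cutting along spheres]\label{lemma:cut}
Let $H$ be an $r$-thin graph, and let $Z$ be a maximal set of vertices at pairwise distances greater than $2r$. For $z\in Z$, let $\Sigma_z$ be a smallest one of the spheres $\{v:\dist_H(z,v)=j\}$ with $2r<j\leq3r$; it may be empty. Put $U=\bigcup_{z\in Z}\Sigma_z$. Then every component of $H[U]$ and of $H-U$ has at most $r^{3/2}$ vertices.
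\end{lemma}

\begin{proof}
Every vertex is within distance $2r$ of some $z\in Z$. A path that starts at this vertex and avoids $\Sigma_z$ stays inside $N_H(z,3r)$. This bounds the components of $H-U$.

Now let $x\in U$, and consider the centers $z$ for which $\Sigma_z$ meets $N_H(x,r)$. Their balls $N_H(z,r)$ are pairwise disjoint and lie in $N_H(x,5r)$. Each has more than $r$ vertices, because $\Sigma_z$ is nonempty. So there are at most $\sqrt r$ such centers. Also $|\Sigma_z|\leq\sqrt r$, since $\Sigma_z$ is the smallest of $r$ disjoint subsets of $N_H(z,3r)$. Hence $|U\cap N_H(x,r)|\leq r$. If the component of $x$ in $H[U]$ had more than $r$ vertices, then at least $r+1$ of them would lie in $N_H(x,r)$, a contradiction.
\end{proof}

\begin{lemma}[Repair]\label{lemma:repair}
For each $r$ there is a local map $\psi\colon2^X\to2^X$ such that:
\begin{enumerate}
\item\label{r:sol} if $H(f)$ is $r$-thin, then $\psi(f)$ is a solution to $\B$;
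\item\label{r:small} if $|K_x(f)|\leq r$ and $f'$ agrees with $f$ on $N_G(x,r+\ell)$, then $\psi(f')(x)=\psi(f)(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a partial coloring with $\P[B\mid h]\leq q$ for all $B\in\B$, where $q>0$, and let $Q$ be a finite set of uncolored points. Then there is $a\colon Q\to[2]$ such that
\begin{equation}\label{eq:extend}
\P[B\mid h\cup a]\leq eDq\qquad\text{whenever $\dom(B)$ meets $Q$}.
\end{equation}
Indeed, the inequality for $B$ depends only on $a|(\dom(B)\cap Q)$. By Markov's inequality it fails for a random $a$ with probability at most $1/(eD)$, so Theorem~\ref{theo:LLL} applies.

Fix a finite Borel proper coloring of $G^{2r}$, independent of $f$. Given $f$, write $H=H(f)$ and build $Z\subseteq F(f)$ greedily, one color class at a time: a vertex joins $Z$ if its $H$-distance from all earlier members exceeds $2r$. Vertices of the same color are more than $2r$ apart, so $Z$ is a maximal set as in Lemma~\ref{lemma:cut}. Define $U$ as in that lemma.

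Suppose that $H$ is $r$-thin. We extend $h_f$ in two rounds. At the start all conditional probabilities are at most $q=2\theta=1/(8D^2)$. In the first round, color each component $Q$ of $H[U]$ by the first $a$ that satisfies \eqref{eq:extend}. Every domain is a clique in $G$, so it meets at most one component. Thus, after all these extensions are made together, all conditional probabilities are at most $e/(8D)$. In the second round, do the same on the components of $H-U$, with $q=e/(8D)$. The result $\psi(f)$ is a total coloring with $\P[B\mid\psi(f)]\leq e^2/8<1$ for all $B$. It therefore violates no constraint, which is \ref{r:sol}.

For arbitrary $f$ follow the same recipe, but fill a component with zeros if it has more than $r^{3/2}$ vertices or if no $a$ satisfies \eqref{eq:extend}. For $x\notin F(f)$ we have $\psi(f)(x)=f(x)$. For $x\in F(f)$, computing $\psi(f)(x)$ requires only exploring $H$ to a bounded distance from $x$ and reading $h_f$ at the $G$-neighbors of the explored vertices. By Lemma~\ref{lemma:freeze}\ref{f:local}, $\psi$ is local.

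In the situation of \ref{r:small}, the set $K_x(f)$ and its $G$-neighbors lie in $N_G(x,r)$. On this ball $f$ agrees with $f'$, and $F(f)$ agrees with $F(f')$. So the two computations at $x$ are identical.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:step}}\label{subsec:step}

Let $r$ be large, and set
\[
p_r=2^{-r^{3/2}/(kD)}\qquad\text{and}\qquad D_r=(kD)^{10r+2\ell}.
\]
Note that $p_rD_r^7\to0$ as $r\to\infty$. For $x\in X$, let $C_x$ be the constraint with domain $N_G(x,5r+\ell)$ that $f$ violates when $x\in F(f)$ and $|N_{H(f)}(x,5r)|>r^{3/2}$. By Lemma~\ref{lemma:freeze}\ref{f:local}, this defines a bounded Borel CSP $\CC=(C_x)_{x\in X}$. We have $\de(\CC)+1\leq D_r$, and Lemma~\ref{lemma:shatter} gives $\pr(\CC)\leq p_r$. The map $\psi$ of Lemma~\ref{lemma:repair} sends solutions to $\CC$ to solutions to $\B$.

Apply Lemma~\ref{lemma:freeze} to $\CC$ with the threshold $\theta'=2^{-8}D_r^{-5}$, which exceeds $p_r$ for large $r$. Call the resulting sets $F'(f)$. By parts \ref{f:cover} and \ref{f:prob} of that lemma, each point lies in $F'(f)$ with probability at most $D_rp_r/\theta'$. Say that $x$ is \emph{safe for $f$} if
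\[
|K_x(f)|\leq r\qquad\text{and}\qquad N_G(x,r+\ell)\cap F'(f)=\varnothing.
\]
For random $f$, each $x$ is unsafe with probability at most $2^{-r/(kD)}+2^8p_rD_r^7$. Fix $r$ so large that this is at most $\epsilon$.

We now replace the random $f$ by finitely many Borel functions. Since $G_\CC$ is contained in a power of $G$, there is $R$ such that the safety of $x$ depends only on $f|N_G(x,R)$. Take a Borel proper coloring $c\colon X\to[L]$ of $G^{2R}$. Let $W=2^{[L]}$ and $f_w=w\circ c$ for $w\in W$. The map $c$ is injective on $N_G(x,R)$, so $f_w|N_G(x,R)$ is uniformly distributed when $w$ is. Hence each $x$ is safe for at least $(1-\epsilon)|W|$ of the functions $f_w$.

For $g\in2^X$, let $g^w$ be equal to $g$ on $F'(f_w)$ and to $f_w$ elsewhere. Let $\B_w$ consist of the constraints ``$g^w$ does not violate $C_x$,'' with domains $\dom(C_x)$, for $x\in X$. By Lemma~\ref{lemma:freeze}\ref{f:bound}, $\pr(\B_w)\leq2\theta'=2^{-7}D_r^{-5}$, so $\B_w$ is good. The local map $\sigma_w(g)=\psi(g^w)$ sends solutions to $\B_w$ to solutions to $\B$. Finally, if $x$ is safe for $f_w$, then every $g^w$ agrees with $f_w$ on $N_G(x,r+\ell)$. Lemma~\ref{lemma:repair}\ref{r:small} then gives $\sigma_w(g)(x)=\psi(f_w)(x)$ for all $g$, so $\sigma_w$ decides $x$. \qed

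\subsection{Proof of Theorem~\ref{theo:core}}\label{subsec:end}

We first pass to bits. Let $k$ bound the sizes of the domains of $\B$. Choose $b\geq1$ with $(1+m2^{-b})^k\leq2$, and a map $\xi\colon2^{[b]}\to[m]$ whose fibers have size at most $\lceil2^b/m\rceil$. Replace each point of $X$ by $b$ bits, decoded by $\xi$. Each color now has probability at most $(1+m2^{-b})/m$, so $\pr(\B)$ at most doubles, while $\de(\B)$ is unchanged. Decoding is a local map, which we absorb into $\rho$. We may therefore assume that $\B$ is good.

Starting with $\B_0=\B$ and $\rho_0=\rho$, we choose good CSPs $\B_i$ and local maps $\sigma_i$ that send solutions to $\B_i$ to solutions to $\B_{i-1}$. Put $\rho_i=\rho\circ\sigma_1\circ\dots\circ\sigma_i$, and let $Y_i$ be the Borel set of points decided by $\rho_i$. A decided point stays decided, with the same value. So these values form a Borel function $\varphi$ on $Y_\infty=\bigcup_iY_i$.

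Given $\B_i$ and $\delta\in(0,1)$, apply Lemma~\ref{lemma:step} to $\B_i$ with $\epsilon$ so small that $\epsilon|S_{\rho_i}(y)|\leq\delta$ for all $y$. Let $Y^w$ be the set of points decided by $\rho_i\circ\sigma_w$. It contains $y$ whenever $\sigma_w$ decides all of $S_{\rho_i}(y)$, so each $y$ lies in at least $(1-\delta)|W|$ of the sets $Y^w$. Taking $(\B_{i+1},\sigma_{i+1})=(\B_w,\sigma_w)$ for a suitable $w$, we can achieve either of the following:
\begin{itemize}
\item $\mu(Y_{i+1})\geq1-\delta$ for a prescribed $\mu\in\MM$, by averaging over $w$;
\item $Y_{i+1}\cap V$ is $\tau$-nonmeager for a prescribed $\tau\in\TT$ and nonempty $\tau$-open $V$, because the finitely many sets $Y^w$ cover $Y$.
\end{itemize}
Let $\delta$ range over the rationals in $(0,1)$, and let $V$ range over a countable base for each $\tau$. This gives countably many requirements, which we meet one at a time. Then $Y_\infty$ is $\mu$-conull for all $\mu\in\MM$. For each $\tau\in\TT$, it is a Borel set that is nonmeager in every nonempty open set, hence comeager \cite[Proposition 8.26]{Kec}.

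By Theorem~\ref{theo:LLL}, each $\B_i$ has a solution $g_i$. Then $f_i=(\sigma_1\circ\dots\circ\sigma_i)(g_i)$ is a solution to $\B$, and $\rho(f_i)$ agrees with $\varphi$ on $Y_i$. Let $f$ be a cluster point of $(f_i)$ in the compact space $2^X$. On any finite set, $f$ agrees with infinitely many $f_i$. Hence $f$ is a solution to $\B$ and $\rho(f)$ agrees with $\varphi$ on $Y_\infty$, so $\rho(f)$ is $(\MM,\TT)$-measurable. \qed

\begin{thebibliography}{CJMST23}

\bibitem[Alo91]{Alon} N.~Alon, \emph{A parallel algorithmic version of the local lemma}, Random Structures Algorithms \textbf{2} (1991), 367--378.

\bibitem[AS00]{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 2nd ed., Wiley, 2000.

\bibitem[Bec91]{Beck} J.~Beck, \emph{An algorithmic approach to the Lov\'asz local lemma.~I}, Random Structures Algorithms \textbf{2} (1991), 343--365.

\bibitem[Ber23]{Ber} A.~Bernshteyn, \emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics}, Invent. Math. \textbf{233} (2023); arXiv:2004.04905.

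\bibitem[BW23]{BW} A.~Bernshteyn and F.~Weilacher, \emph{Borel versions of the Local Lemma and LOCAL algorithms for graphs of finite asymptotic separation index}, arXiv:2308.14941.

\bibitem[BY24]{BY} A.~Bernshteyn and J.~Yu, \emph{Borel Local Lemma: arbitrary random variables and limited exponential growth}, arXiv:2412.11571.

\bibitem[CP19]{CP} Y.-J.~Chang and S.~Pettie, \emph{A time hierarchy theorem for the LOCAL model}, SIAM J. Comput. \textbf{48} (2019), 33--69.

\bibitem[CJMST20]{Hyp} C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob, \emph{Hyperfiniteness and Borel combinatorics}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[CJMST23]{Dim} C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023).

\bibitem[CGMPT16]{CGMPT} E.~Cs\'oka, {\L}.~Grabowski, A.~M\'ath\'e, O.~Pikhurko, and K.~Tyros, \emph{Borel version of the Local Lemma}, arXiv:1605.04877.

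\bibitem[EL75]{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem[FG17]{FG} M.~Fischer and M.~Ghaffari, \emph{Sublogarithmic distributed algorithms for Lov\'asz Local Lemma, and the complexity hierarchy}, DISC 2017, 18:1--18:16.

\bibitem[FGHMN26]{FGHMN} M.~Flin, M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin, \emph{LOCAL LLL in $\mathrm{poly}(\log\log n)$ rounds}, arXiv:2610.17133.

\bibitem[GHMN26]{Robust} M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin, \emph{Robust shattering arguments}, arXiv:2606.27847.

\bibitem[GHK18]{GHK} M.~Ghaffari, D.~G.~Harris, and F.~Kuhn, \emph{On derandomizing local distributed algorithms}, FOCS 2018; arXiv:1711.02194.

\bibitem[JPV20]{JPV} V.~Jain, H.~T.~Pham, and T.~D.~Vuong, \emph{Towards the sampling Lov\'asz Local Lemma}, arXiv:2011.12196.

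\bibitem[Kec95]{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KST99]{KST} A.~S.~Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[LS93]{LS} N.~Linial and M.~Saks, \emph{Low diameter graph decompositions}, Combinatorica \textbf{13} (1993), 441--454.

\bibitem[MR98]{MR} M.~Molloy and B.~Reed, \emph{Further algorithmic aspects of the local lemma}, STOC 1998, 524--529.

\end{thebibliography}

\end{document}
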